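\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\br}[1]{\overline{#1}}
\newcommand{\td}[1]{\widetilde{#1}}
\newcommand{\bra}[1]{\langle #1 \rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\TMF}{\mathit{TMF}}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\map}{map}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{conventions}{Conventions}
\numberwithin{equation}{section}

\title{Root invariants of the image of $J$ at odd primes}
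\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $p\ge5$ we determine the root invariant of every nonzero element of the image of $J$: the root invariant of $\alpha_{i/j}$ is detected by $\pm\beta_{i/j}$. At the prime $3$ we determine the root invariant of $\alpha_i$ whenever $i\not\equiv3\pmod 9$. This proves conjectures of Behrens for $i\equiv2,4,6\pmod9$ and settles the classes $i\equiv7,8\pmod9$, for which he made no prediction. In the remaining class we confine the root invariant to three stems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mahowald's root invariant turns a nonzero element $\alpha$ of the stable stems into a coset $R(\alpha)$, usually in a much higher stem. It is expected to carry $v_n$-periodic families to $v_{n+1}$-periodic families. Mahowald and Ravenel \cite{MR} and Sadofsky \cite{Sad} proved that $\alpha_i\in R(p^i)$ at odd primes, and that
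$$\beta_i\in R(\alpha_i)\qquad(p\ge5).$$
Sadofsky also showed that $\beta_{p/2}\in R(\alpha_{p/2})$ for $p\ge5$. Behrens \cite{Beh} showed that $\pm\beta_{i/j}$ is always a $BP$-\emph{filtered} root invariant of $\alpha_{i/j}$ at odd primes. This does not exclude a true root invariant in a lower stem and of higher Adams-Novikov filtration. At the prime $3$ he computed $R(\alpha_{i/j})$ for $i\le6$, proved
$$\pm\beta_i\in R(\alpha_i)\qquad(i\equiv0,1,5\bmod9),$$
and conjectured answers for $i\equiv2,3,4,6\pmod9$. To our knowledge no further odd-primary root invariants of the image of $J$ have been computed since; compare the list in \cite[\S1.2]{Qui}. The equivariant periodicity theorem of \cite{BHLM} provides self maps relating heights $n$ and $n+1$, but with unspecified exponents.

In this paper we finish the computation for $p\ge5$, and at $p=3$ we treat five of the six congruence classes left open in \cite{Beh}. Section~\ref{sec:results} contains the statements.

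Section~\ref{sec:BP} bounds the stem of $R(\alpha_{i/j})$ from above, by recasting the formal group calculation of \cite[\S10]{Beh}. Most of the remaining work concerns lower bounds.

In Section~\ref{sec:tower} we construct products on Bockstein towers. In Section~\ref{sec:five} we apply them to an equivariant Moore spectrum, on which a single self map is both $p$ and $v_1$. Each passage to a $p^{\mathrm{th}}$ power then gains one more division by $p$ and by $v_1$ simultaneously. This adapts Oka's way of constructing divided $\beta$ elements \cite{Oka2}. The equivariant view of the root invariant is that of \cite{BG} and \cite{BC}.

The last three sections concern $p=3$. Section~\ref{sec:A} studies a complex $A$ whose cohomology is $A(1)$. This complex appears in \cite{BP}, and the use of its vanishing line to compute root invariants is due to \cite{MR}. In Section~\ref{sec:per} we show that the class $v_2^9$ on $S/(3,v_1^8)$ of Belmont and Shimomura \cite{BS} has Adams filtration $9$ in $A$. In Section~\ref{sec:three} this reduces the root invariants to low dimensional calculations.

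\begin{conventions}
The prime $p$ is odd, $q=2p-2$, and spectra are $p$-complete. We write $P_a^b$ for the stunted $B\Sigma_p$ with one cell in each dimension in $[a,b]$ congruent to $0$ or $-1$ modulo $q$, and $u:S^{-1}\to P_{-N}$ for the unit. If $N$ is minimal with $u\alpha\ne0$, then $R(\alpha)$ is the preimage of $u\alpha$ in $\pi_*S^{-N}$, and we say that it is \emph{carried} by the $-N$-cell.

The mod $p$ Moore spectrum is $M$, with maps $\eta:S^0\to M$ and $\nu:M\to S^1$, and $\alpha_i=\nu v_1^i\eta$. We abbreviate $\ext_{BP_*BP}(BP_*,-)$ to $\ext(-)$. A homotopy class $x$ with zero $BP$-Hurewicz image has an invariant $e(x)\in\ext^1$. For $p^{j-1}\mid i$, the connecting homomorphisms take $v_1^i\in BP_*/p^j$ to $\alpha_{i/j}\in\ext^1(BP_*)$. They take $v_2^i\in BP_*/(p,v_1^j)$ to $\br\beta_{i/j}\in\ext^1(BP_*/p)$ and then to $\beta_{i/j}\in\ext^2(BP_*)$, which is nonzero \cite{MRW}. The Adams and Adams-Novikov spectral sequences are called the ASS and the ANSS.
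\end{conventions}

\section{Statement of results}\label{sec:results}

\begin{thm}\label{thmA}
Let $p\ge5$, let $i,j\ge1$ with $p^{j-1}\mid i$, and let $\alpha$ be the element of the image of $J$ with $e(\alpha)=\alpha_{i/j}$. Then every element of $R(\alpha)$ is detected in the ANSS by $\pm\beta_{i/j}$.
\end{thm}

At $p=3$, let $\xi$ generate $[\Sigma^{12}V(1),S^0]\cong\ZZ/3$.

\begin{thm}\label{thmB}
Let $p=3$. For $n\equiv0,1,5\pmod9$ there are classes $x_n\in\pi_{16n}V(1)$, with $BP$-Hurewicz image $\pm v_2^n$ and with projection $\beta_n\in\pi_{16n-6}S^0$ to the top cell, such that $R(\alpha_i)$ is as in Table~\ref{tab} for every $i\ge1$ with $i\not\equiv3\pmod9$. If $i\equiv3\pmod9$, then $R(\alpha_i)$ lies in stem $16i-10$, $16i-9$ or $16i-6$, and in the last case it is detected by $\pm\beta_{i/1}$.
\end{thm}

\begin{table}[ht]
\caption{Root invariants of $\alpha_i$ at $p=3$. The first row is due to Behrens.}\label{tab}
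\begin{tabular}{c|c|l}
\hline
$i\bmod9$ & Stem & $R(\alpha_i)$ contains, up to sign\\
\hline
$0,1,5$ & $16i-6$ & $\beta_i$\\
$2$ & $16i-9$ & $\alpha_1\beta_1\beta_{i-1}$\\
$4$ & $16i-14$ & $\beta_1^4\beta_{i-3}$\\
$6$ & $16i-6$ & a class detected by $\beta_{i/1}$\\
$7$ & $16i-10$ & $\beta_1\cdot(\xi\circ x_{i-2})$\\
$8$ & $16i-10$ & an element of $\bra{\alpha_1,\beta_1^4,\beta_{i-3}}$\\
\hline
\end{tabular}
\end{table}

Theorem~\ref{thmA} is proved in Section~\ref{sec:five} and Theorem~\ref{thmB} in Section~\ref{sec:three}.

\section{An upper bound from $BP$}\label{sec:BP}

Let $[p](x)$ be the $p$-series, written in the Araki generators, and put
$$y=x^{p-1},\qquad L=BP_*((y))/([p](x)/x).$$
Let $F^k\subset L$ be the image of $y^kBP_*[[y]]$. It is standard (see \cite[\S10]{Beh}) that
$$N_k:=BP_*\Sigma P_{-kq-1}=L/F^{k+1},\qquad BP_*\Sigma P_{-kq-1}^{-mq}=F^m/F^{k+1},$$
with $u$ corresponding to $1$. On the quotients $F^k/F^{k+1}=BP_*/p\{y^k\}$, multiplication by $p$ induces multiplication by $-v_1y$. So $p:N_k\to N_{k+1}$ is injective. For the rest of this section $p^{j-1}\mid i$ and $k=pi-j$.

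\begin{lem}\label{lem:class}
In $\ext^1(N_k)$ we have $\alpha_{i/j}\cdot1=(-1)^{i-j}\br\beta_{i/j}\,y^k$.
\end{lem}

\begin{proof}
As $[-1](x)=-x$, the series $a+_Fb$ is a unit multiple of $a+b$. Reducing the $p$-series modulo $p$ therefore gives
\begin{equation}\label{eq:v1}
v_1\equiv y^pz\pmod{pL},\qquad z\in -v_2+F^1.
\end{equation}
Hence $v_1^i\equiv y^{pi}z^i\pmod{p^jL}$, and $v_1^i=(-v_2)^iy^{pi}$ in $N_{pi}/p^j$. The exact sequence
$$0\to N_k\xrightarrow{p^j}N_{pi}\to N_{pi}/p^j\to0$$
receives a map from the sequence defined by $p^j$ on $BP_*$, through the unit. It also receives a map from the sequence defined by $(-v_1)^j$ on $BP_*/p$, through $y^k$ and $y^{pi}$. Compare the connecting homomorphisms.
\end{proof}

\begin{lem}\label{lem:prim}
If $m>\nu_p(i)$, the unit $\ext^{0,iq}(BP_*/p^m)\to\ext^{0,iq}(N_{m-1})$ is onto.
\end{lem}

\begin{proof}
By \eqref{eq:v1}, the maps $p:v_1^{-1}N_n\to v_1^{-1}N_{n+1}$ are isomorphisms. The units $BP_*/p^{n+1}\to N_n$ thus assemble to a map $v_1^{-1}BP_*/p^\infty\to v_1^{-1}N_{m-1}$. Both sides are divisible $p$-groups, and the map is bijective on the kernel of $p$ because $p^{m-1}=(-v_1y)^{m-1}$ in $N_{m-1}$. So it is an isomorphism. Now $N_{m-1}$ has no $v_1$-torsion, and the primitives of $v_1^{-1}BP_*/p^\infty$ in degree $iq$ are generated by $v_1^i/p^{\nu_p(i)+1}$ \cite{MRW}.
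\end{proof}

\begin{prop}\label{prop:lift}
Suppose $e(\alpha)=\alpha_{i/j}$ and $\nu_p(i)<m\le k$. If $a\in\pi_*P_{-kq-1}^{-mq}$ lifts $u\alpha\in\pi_*P_{-kq-1}$, then
$$e(a)=\pm\br\beta_{i/j}\,y^k+\gamma\cdot p^m$$
for some $\gamma\in\ext^{1,iq}(BP_*)$. Here $p^m$ is viewed as a primitive of $F^m/F^{k+1}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:class}, $e(a)$ differs from the first term by the boundary of a primitive of $N_{m-1}$. By Lemma~\ref{lem:prim} and naturality, such boundaries have the form $\gamma\cdot p^m$.
\end{proof}

\begin{cor}\label{cor:upper}
If $e(\alpha)=\alpha_{i/j}$, then $u\alpha\ne0$ in $P_{-kq}$. If moreover $u\alpha=0$ in $P_{-kq+1}$, then every element of $R(\alpha)$ is detected by $\pm\beta_{i/j}$.
\end{cor}

\begin{proof}
Any $b\in\pi_*S^{-kq}$ which maps to $u\alpha\in\pi_*P_{-kq}$ has the form $\nu a$, with $a$ as in Proposition~\ref{prop:lift} for $m=k$. Modulo $p$, the class $v_1^k\gamma$ is a multiple of $v_1^{i+k-1}\alpha_1$, which is the reduction of an integral class. So its Bockstein vanishes, and the geometric boundary theorem shows that $b$ is detected by $\pm\beta_{i/j}$. In particular $b\ne0$.
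\end{proof}

\section{Pairings of Bockstein towers}\label{sec:tower}

Let $X$ be an object of a stably symmetric monoidal $\infty$-category, with a map $\mu:X\wedge X\to X$. Let $L$ be an invertible object whose switch map acts as the identity on $L\wedge L\wedge X$. Let $w:L\wedge X\to X$ satisfy $\mu(w\wedge1)\simeq w\mu\simeq\mu(1\wedge w)$. The obstruction to lifting from $X/w^n$ to $X/w^{n+1}$ is the composite
$$d_n:X/w^n\to\Sigma L^n\wedge X\to\Sigma L^n\wedge X/w.$$

\begin{lem}\label{lem:tower}
Suppose that $w_*:[\Sigma L\wedge X\wedge X,X]\to[\Sigma L^2\wedge X\wedge X,X]$ is onto. Then $\mu$ extends to products on the $X/w^n$, compatible with reduction, and
$$d_n(xy)=d_n(x)\,\br y+\br x\,d_n(y).$$
Here bars denote reduction modulo $w$, signs are supplied by the symmetry, and each product on the right is taken with some extension of $\mu$ to $X/w$.
\end{lem}

\begin{proof}
Consider the tower $X_n=L^n\wedge X$. The conclusion is the usual Leibniz rule for a pairing of towers, so we must make the maps $\mu:X_m\wedge X_n\to X_{m+n}$ into a natural transformation on $\mathbb N\times\mathbb N$. This requires a homotopy for each edge of the grid, and the vanishing of an obstruction in $[\Sigma L^2\wedge X\wedge X,X]$ for each unit square. The homotopies exist by hypothesis. Changing the one on the edge from $(m+1,n+1)$ to $(m,n+1)$ alters the obstruction of the square with corner $(m,n)$ by an arbitrary element of the image of $w_*$. So the obstructions can be removed by induction on $n$.
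\end{proof}

\section{Computation of $R(\alpha_{i/j})$ for $p\ge5$}\label{sec:five}

Let $\Gamma\subset\ZZ_p^\times$ be the subgroup of order $p-1$. Put $\TT=K(\ZZ_p,1)\rtimes\Gamma$ and $G=C_p\rtimes\Gamma$. We work with $p$-complete spectra with a Borel $\TT$-action. Let $S^\lambda$ and $S^{\lambda'}$ be the unreduced suspensions of the $p$-complete circles $\TT/\Gamma$ and $\TT/G$. The projection between these circles has degree $p$, and we set
$$\MM=\mathrm{cofiber}(S^{\lambda-\lambda'}\to S^0).$$
Write $X^h$ for the homotopy fixed points and $X^t=\mathrm{colim}_n(S^{n\lambda}\wedge X)^h$ for the Tate spectrum, which is lax symmetric monoidal \cite[\S I.3--4]{NS}. The cofiber $O(X)$ of $X^h\to X^t$ is filtered with quotients $(S^{n\lambda}\wedge X)^{h\Gamma}$, $n\ge1$. If $X$ is finite and $\Gamma$ acts trivially on its homology, the nonzero quotients are therefore
\begin{equation}\label{eq:O}
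\Sigma^{mq}X,\qquad m\ge1.
\end{equation}
Put $Z_{k,l}=S^{-k(p-1)\lambda+l(\lambda'-\lambda)}$ and $X_{k,l}=Z_{k,l}\wedge\MM$.

\begin{lem}\label{lem:tate}
We have $X_{k,l}^t\simeq *$ for $0<l<p-1$, and the unit and Euler class give an equivalence $S^0\simeq X_{k,0}^t$. If $\alpha\in\pi_*S^0$ lifts to $X_{k,0}^h$, then $u\alpha=0$ in $P_{-kq+1}$.
\end{lem}

\begin{proof}
The composite $S^{-\lambda'}\to S^{\lambda-\lambda'}\to S^0$ yields a cofiber sequence
$$S^{\lambda-\lambda'}\wedge D(\TT/\Gamma_+)\to D(\TT/G_+)\to\MM.$$
Hence there is a cofiber sequence $S^{-kq}\to Z_{k,l}^{hG}\to X_{k,l}^h$, and $X_{k,l}^t\simeq Z_{k,l}^{tG}$. By the Segal conjecture for $C_p$, the last spectrum is $(S^{l\lambda'})^{h\Gamma}$. This proves the first sentence.

For $l=0$, the cofiber of $Z_{k,0}^{hG}\to Z_{k,0}^{tG}$ is $\Sigma(Z_{k,0})_{hG}=\Sigma P_{-kq}$, and the map to it is $u$. Thus $O(X_{k,0})=\Sigma P_{-kq}\cup e^{-kq+2}$. By connectivity, the collapse onto $\Sigma P_{-kq+1}$ extends over the new cell.
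\end{proof}

To recognize the image of $J$ we must also keep track of Adams filtration. We use $H\FF_p$-synthetic modules over the $p$-complete sphere \cite{Pst}. Write $|Y|$ for the realization of $Y$, and $S^{n,s}$ for the synthetic sphere of stem $n$ and filtration $s$. Maps $S^{n,s}\to S^{0,0}$ realize to classes of Adams filtration at least $s$. They vanish for $0<n<q-1$, and realization is injective for $n=0$. Let $\td p:S^{0,1}\to S^{0,0}$ realize to $p$.

Let $\mathcal D$ be the stably symmetric monoidal $\infty$-category of triples $(X,Y,f)$, with $X$ a $\TT$-spectrum, $Y$ synthetic, and $f:|Y|\to X^t$. Define
$$\bL=(S^{(p-1)\lambda},S^{0,1}),\qquad\bK=(\Sigma^qS^{p(p-1)\lambda},S^{q,1}),\qquad\bE=(S^{\lambda-\lambda'},0).$$
In the first two cases $f$ is the Euler class, so $\bL$ and $\bK$ are invertible. Let $\bM=(\MM,S^{0,0})$ be the cofiber of $\bE\to\one$. We omit smash symbols between these objects.

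\begin{lem}\label{lem:sparse}
For $k\le4$, $0\le l\le3$ and $0\le n\le5$, the group $[\Sigma^n\bL^k\bE^l,\bM]$ vanishes unless $n=l=0$. In that case realization embeds it in $\pi_0S^0$.
\end{lem}

\begin{proof}
Let $Y$ be the synthetic component of $\bL^k\bE^l$. Mapping spectra in $\mathcal D$ are pullbacks, so Lemma~\ref{lem:tate} gives a fiber sequence
\begin{equation}\label{eq:fib}
\map(\bL^k\bE^l,\bM)\to\map(Y,S^{0,0})\to O(X_{k,l}).
\end{equation}
By \eqref{eq:O}, $\pi_{n+1}O(X_{k,l})$ is assembled from the groups $\pi_{n+1+(k-m)q}M$ with $m\ge1$. These vanish, since $1\le n+1\le q-2$ and $\pi_dM$ is concentrated in degrees $d\equiv0,-1\pmod q$ for $d<pq-2$.
\end{proof}

By Lemma~\ref{lem:sparse} the unit extends to a product $\mu:\bM\bM\to\bM$. The class $\td p$ lifts to a map $\bL\to\bM$, because its image in $\pi_0O(X_{1,0})=\ZZ/p$ is $p$ times the image of $1\in\pi_0X_{1,0}^t$. Multiplication by this lift is a self map $w:\bL\bM\to\bM$. Lemma~\ref{lem:sparse} verifies all the hypotheses of Lemma~\ref{lem:tower}. Put $\bM_j=\bM/w^j$ and $\bV=\bM_1$.

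\begin{lem}\label{lem:ring}
There is a unique product on $\bV$ extending the unit. It is commutative, and it is associative on $\bM\bV\bV$. Moreover $p$ acts on $\bV$ as zero, and the switch map of $\bK\bK$ acts on it as the identity.
\end{lem}

\begin{proof}
Lemma~\ref{lem:sparse} gives $[\Sigma^n\bL^k\bE^l,\bV]=0$ for $1\le n\le5$ and $k,l$ as there. For $n=1$ and $l=0$ we use that $w$ realizes to the injective map $p$. The cells of $\bV$, $\bV\bV$ and $\bM\bV\bV$ have the form $\Sigma^{k+l}\bL^k\bE^l$ with $k\le2$ and $l\le3$. So maps from these objects to $\bV$ are determined by their restrictions to $\one$. It remains to note that $p:\one\to\bM$ factors through $w$ by the evident map $\one\to\bL$, and that the switch map realizes to $(-1)^q=1$.
\end{proof}

\begin{lem}\label{lem:v}
There is a map $v:\bK\to\bV$ which realizes to $v_1\eta\in\pi_qM$.
\end{lem}

\begin{proof}
Passage to underlying spectra identifies the cofiber of $X_{2,0}^h\to X_{1,0}^h$ with $\Sigma^{-q}M$. If the class in $\pi_qM$ underlying the Borel component of $\bL\to\bM$ were zero, Lemma~\ref{lem:tate} would give $pu=0$ in $P_{-q-1}$. But $p\ne0$ in $N_1$. Hence the Borel component $\mathbb V$ of $\bV$ has underlying spectrum $V(1)$.

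The class $v_1\eta$ has a synthetic lift $S^{q,1}\to S^{0,0}/\td p$. As in \eqref{eq:fib}, the obstruction to $v$ is the composite
$$S^q\xrightarrow{v_1\eta}M\simeq\mathbb V^t\to O(S^{-p(p-1)\lambda}\wedge\mathbb V).$$
The target is built from the $\Sigma^{(m-p)q}V(1)$, $m\ge1$. Since $\pi_{nq}V(1)=0$ for $1\le n\le p$, its $q^{\mathrm{th}}$ homotopy group is detected by mod $p$ homology. The obstruction is zero in homology.
\end{proof}

\begin{prop}\label{prop:power}
If $p^{j-1}\mid i$, some map $\bK^i\to\bM_j$ has a reduction to $\bV$ which realizes to $v_1^i\eta$.
\end{prop}

\begin{proof}
Let $x:\bK^n\to\bM_j$ and define $x^{m+1}=x^mx$. The class $d_j(x)$ comes from $\bM$. So Lemmas~\ref{lem:tower} and \ref{lem:ring} give $d_j(x^m)=m\,d_j(x)\,\br x^{m-1}$ by induction on $m$. Thus $x^p$ lifts to $\bM_{j+1}$. Start with $v$, apply this $j-1$ times, and take the power $i/p^{j-1}$.
\end{proof}

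The last ingredient is a theorem of Gonz\'alez \cite{Gon}, recalled in \cite[Appendix B]{BHS}. In a stem $n\equiv-1\pmod q$, a nonzero element of the kernel of $e$ has Adams filtration at most
\begin{equation}\label{eq:gon}
\frac{(2p-1)n}{q(p^2-p-1)}+3.
\end{equation}
We combine it with the familiar device of factoring $J$ through a connected cover; compare \cite{DM}.

\begin{lem}\label{lem:J}
For $p\ge5$, every element of $\pi_{iq-1}S^0$ of Adams filtration at least $i-i/p-1$ lies in the image of $J$.
\end{lem}

\begin{proof}
The group is the direct sum of the image of $J$ and $\ker e$. For $i<p(p-1)$, sparseness and the vanishing line of the ANSS give $\ker e=0$. Otherwise $i\ge20$, and \eqref{eq:gon} is less than $9i/19+3<4i/5-1$. So it suffices to show that the whole image of $J$ has filtration at least $i-i/p-1$.

Let $k=\lfloor i/p\rfloor+1$ and $E=\Sigma^{kq-1}\ell$, where $\ell$ is the connective Adams summand. The space $X=\Omega^\infty E$ is a factor of a connected cover of $SO$, and $J$ gives a map $\Sigma^\infty X\to S^0$. Let $r$ be a primitive root modulo $p$ and $\psi=\Sigma^\infty\Omega^\infty r$. Let $T$ be the summand of $\Sigma^\infty X$ whose homology is the generalized $r$-eigenspace of $\psi$.

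The Goodwillie layers of $\Sigma^\infty X$ are the extended powers $D_nE$. For $1<n<p$, the map $\psi$ acts on $H_*D_nE$ by $r^n\ne r$. Hence $T\to E$ is $p(kq-1)$-connected, and $p(kq-1)>iq$. The stabilization $x$ of a generator of $\pi_{iq-1}X$ satisfies $\psi x=rx$, so it lies in $\pi_*T$. It therefore has the same Adams filtration as its image in $E$, namely $i-k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Apply the boundary $\bM_j\to\Sigma\bL^j\bM$ to the map of Proposition~\ref{prop:power}. We obtain $\Sigma^{-1}\bK^i\bL^{-j}\to\bM$, with realization $\alpha'\in\pi_{iq-1}S^0$. By construction $p^j\alpha'=0$ and $p^{j-1}\alpha'=\alpha_i$.

The synthetic component shows that $\alpha'$ has Adams filtration at least $i-j\ge i-i/p-1$. By Lemma~\ref{lem:J} it is an element of order $p^j$ in the image of $J$, hence a unit multiple of $\alpha$. The Borel component lifts $\alpha'$ to $X_{pi-j,0}^h$. So $u\alpha=0$ in $P_{-(pi-j)q+1}$ by Lemma~\ref{lem:tate}, and Corollary~\ref{cor:upper} applies.
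\end{proof}

\section{The complex $A$ at $p=3$}\label{sec:A}

From now on $p=3$. Put $W_m=M/v_1^m$ and $V=W_1=V(1)$. We write $\rho$ for the reductions and $\delta:W_m\to\Sigma^{4m+1}M$ for the boundary. Let $c$ be the fiber of the unit of the connective image of $J$ spectrum.

We use the following facts from the tables of \cite[Appendix A3]{Rav}. For $n\le44$ the nonzero groups $\pi_nc$ are copies of $\ZZ/3$, generated as follows.
$$\begin{array}{c|ccccccc}
n&10&13&20&23&26&29&30\\\hline
&\beta_1&\alpha_1\beta_1&\beta_1^2&\alpha_1\beta_1^2&\beta_2&\alpha_1\beta_2&\beta_1^3
\end{array}$$
$$\begin{array}{c|cccccc}
n&36&37&38&39&40&42\\\hline
&\beta_1\beta_2&\epsilon&\beta_{3/2}&\alpha_1\beta_1\beta_2&\beta_1^4=\alpha_1\epsilon&\beta_3
\end{array}$$
Also $\beta_1^2\beta_2\ne0$, the group $\pi_{78}c$ is generated by $\beta_2^3$, and
$$\pi_nc=0\qquad\text{for }n=56,57,58,59,63,64,77,87,88,96,97.$$
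Choose $\br\epsilon\in\pi_{38}(c\wedge M)$ with $\nu\br\epsilon=\epsilon$.

\begin{lem}\label{lem:piV}
We have $\pi_nV=0$ for $n=1,2$, for $4\le n\le9$, and for $n=12,24,25,41$. The groups $\pi_3V$, $\pi_{13}V$ and $\pi_{40}V$ are generated by $\alpha_1$, $\alpha_1\beta_1$ and $\beta_1^4$ on the bottom cell. The group $\pi_{18}V$ is $\ZZ/3\{\xi\}$, and $\pi_{28}V$ and $\pi_{44}V$ are generated by $\beta_1\xi$ and $\beta_2\xi$.
\end{lem}

\begin{proof}
For $n\ge4$ we have $\pi_nV=\pi_n(c\wedge V)$. Use the exact sequence of $v_1$ on $c\wedge M$, together with $\nu v_1\eta=\alpha_1$ and $v_1\br\beta_{3/2}=\br\beta_{3/1}$. The class $\xi$ is determined by $\delta\xi=\eta\alpha_1\beta_1$.
\end{proof}

Self-duality gives $[\Sigma^nV,S^0]\cong\pi_{n+6}V$, with $\nu\delta$ corresponding to the bottom cell. We use the name $\xi$ on both sides.

\begin{lem}\label{lem:nil}
The spectrum $V$ has a unital action $m_V:M\wedge V\to V$. If $f:\Sigma^nW_m\to Z$ is null on $\Sigma^nM$, then:
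\begin{enumerate}
\item $\beta_1\wedge f\rho$ is null on $W_{m+2}$;
\item $\br\epsilon\wedge f\rho$ is null on $W_{m+5}$;
\item if $Z=V\wedge X$, then $f\rho$ is null on $W_{m+3}$.
\end{enumerate}
Moreover, every map $\Sigma^nM\to V\wedge X$ extends over $\Sigma^nW_3$.
\end{lem}

\begin{proof}
Self maps of $V$ are determined on the bottom cell, so the identity has order $3$ and $m_V$ exists. If $f=\chi\delta$, then $f\rho=\chi v_1^r\delta$ on $W_{m+r}$. Now $\beta_1\wedge v_1^2$ comes from $[\Sigma^{18}M,c\wedge M]=0$, and $\br\epsilon\wedge v_1^5$ comes from $[\Sigma^{58}M,c\wedge M\wedge M]=0$. This proves (1) and (2).

For the rest we must show that $\chi v_1^3=0$ for every $\chi:\Sigma^nM\to V\wedge X$. The map $m_V(v_1\wedge1)$ is null on $\Sigma^4M\wedge M$, so it factors through $\Sigma^9M\wedge M$. That factorization lifts to $c\wedge M$, because $\pi_n(c\wedge M)\cong\pi_nV$ for $4\le n\le13$. As $[\Sigma^{17}M\wedge M,c\wedge M]=0$, we get $m_V(v_1^3\wedge1)=0$.

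For $x\in\pi_*(V\wedge X)$, the extension $\td x=(m_V\wedge1)(1\wedge x)$ over $M$ thus satisfies $\td xv_1^3=0$. Every $\chi$ has the form $\td x+\td y\eta\nu$. Finally $v_1^3$ commutes with $\eta\nu$, since the commutator of $v_1$ and $\eta\nu$ is the central element $\pm\alpha_1$.
\end{proof}

Let $Y=S^0\cup_{\alpha_1}e^4\cup_{2\alpha_1}e^8$ and $A=V\wedge Y$, with inclusion $\iota:V\to A$. We use the May spectral sequence in the form of \cite[\S3.2]{Rav}. For $V$ it is a spectral sequence of algebras, with
$$E_1=\FF_3[v_2,v_3,\ldots]\otimes E[h_{i,j}]\otimes\FF_3[b_{i,j}].$$
Write $h_j=h_{1,j}$ and $b_j=b_{1,j}$. For $A$ it is a module over the one for $V$, and its $E_1$-term is the quotient by $h_0$ and $b_0$.

The \emph{weight} of a monomial counts its $v$'s. Its \emph{length} $f$ counts each $h$ once and each $b$ twice. Its \emph{degree} $d$ is additive, with the following values on the generators for $A$; all others have $d\ge36$.
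$$\begin{array}{c|ccccccccccc}
&v_2&v_3&h_1&h_{20}&h_2&h_{21}&h_{30}&h_3&b_1&b_{20}&b_2\\\hline
d&4&13&3&4&9&12&13&27&9&12&27
\end{array}$$
The stem is $4d-f$, and the Adams filtration is length plus weight. May differentials preserve weight and degree. Up to a common sign, for $A$ we have
$$d_1v_3=h_2v_2,\qquad d_1h_{21}=h_2h_1,\qquad d_1h_{30}=h_2h_{20}.$$
The differential $d_5b_{20}=\pm(h_1b_1-h_2b_0)$ for $V$ gives
\begin{equation}\label{eq:d5}
d_5(b_{20}z)=\pm h_1b_1z
\end{equation}
for each permanent cycle $z$ for $A$. The classes $h_{20}$, $h_{20}h_{30}$ and $\omega=v_2h_{30}-v_3h_{20}$ are permanent cycles for $A$, as there are no possible targets.

Call $16s-n$ the \emph{excess} of a class of stem $n$ and Adams filtration $s$.

\begin{lem}\label{lem:excess}
In nonnegative excess, the $E_2$-term of the ASS for $A$ is spanned by $v_2^k$, $v_2^kh_{20}$, $v_2^kh_1$ and $v_2^kh_1h_{20}$, of excess $0$, $1$, $5$ and $6$.
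\end{lem}

\begin{proof}
The generators $h_1,h_{20},v_2,b_1$ have excess $5,1,0,-2$, and the others have excess at most $-14$. Any further monomial of nonnegative excess is divisible by $h_1b_1$, and it is killed by \eqref{eq:d5}.
\end{proof}

\begin{prop}\label{prop:extend}
Let $K=S^0$ or $M$. A map $\Sigma^{16n}K\to A$ of Adams filtration at least $n$ extends to a map $\Sigma^{16n}A\to A$ of Adams filtration at least $n$.
\end{prop}

\begin{proof}
Extend its class in filtration $n$ of the $E_2$-term cell by cell. The obstruction on a $d$-cell has excess $17-d$, where $d\in\{1,4,5,6,8,9,10,13,14\}$, so it vanishes. Targets of differentials on the extension have components of excess at least $33-14$, so it is a permanent cycle. The resulting map agrees with the given one on $K$ modulo filtration $n+1$. The components of such a difference have excess at least $15$, so the difference is zero.
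\end{proof}

Let $x_1\in\pi_{16}V$ have $BP$-Hurewicz image $v_2$. Extend $\iota x_1$ to $\phi:\Sigma^{16}A\to A$ of filtration at least $1$, and let $\phi_n\in\pi_{16n}A$ be the restriction of $\phi^n$ to the bottom cell. Its Hurewicz image is $v_2^n$. By Lemma~\ref{lem:excess}, the only elements of $\pi_{16n}A$ of Adams filtration at least $n$ are $0$ and $\pm\phi_n$.

\section{Periodic classes on $V(1)$}\label{sec:per}

\begin{defn}
A class $x\in\pi_{16n}W_m$ is \emph{good} if $\iota\rho x=\pm\phi_n$.
\end{defn}

Oka \cite{Oka1} constructed $x_5\in\pi_{80}V$ with Hurewicz image $v_2^5$. Belmont and Shimomura \cite[Theorem 4.6]{BS} proved, with computer assistance, that some $g\in\pi_{144}W_8$ has Hurewicz image $v_2^9$. Their construction takes place in the ANSS, and we need to control its Adams filtration.

\begin{lem}\label{lem:four}
The map $\iota$ induces zero on Adams $E_2$-terms in stem $144$ and filtration $4$.
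\end{lem}

\begin{proof}
We compute for $V$ in weight $0$, where $h_0$ and $b_0$ have degrees $1$ and $3$. The monomials of length $3$ and degrees $16$ and $25$ are, respectively,
$$b_0h_{30},\ b_{20}h_{20},\ h_0h_1h_{21},\ h_1h_{20}h_2\qquad\text{and}\qquad b_{20}h_{30},\ h_1h_2h_{30},\ h_{20}h_2h_{21}.$$
The $d_1$-cycles in their span are spanned by the boundaries of $h_1h_{30}$, $h_{20}h_{21}$ and $h_{21}h_{30}$. So the Adams $E_2$-term vanishes in both degrees. For $k_0=\bra{h_0,h_1,h_1}$, of degree $7$, it follows that $k_0h_2=0$ and
$$k_0b_2=\pm k_0\bra{h_2,h_2,h_2}=\pm\bra{k_0,h_2,h_2}h_2=0.$$
Since $h_1k_0=\pm h_0b_1$, we get $h_0b_1b_2=0$. This product must therefore be a May boundary. The monomials of length $4$ and degree $37$ are
$$h_0h_2b_2,\quad h_0h_3b_1,\quad b_{20}h_{21}h_{30},\quad h_1h_2h_{21}h_{30}.$$
The first two are permanent cycles, and the third has a nonzero $d_1$ divisible by $b_{20}$. So the fourth supports the differential. Thus the group in question consists of multiples of $h_0$, which map to zero in $A$.
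\end{proof}

\begin{prop}\label{prop:good}
The classes $g$ and $x_5$ are good.
\end{prop}

\begin{proof}
The class $z=\iota\rho g-\phi_9$ has zero $BP$-Hurewicz image. If it is nonzero, it is detected in $\ext^{f,144+f}(BP_*A)$ with $f$ a positive multiple of $4$. The algebraic Novikov spectral sequence \cite[\S4.4]{Rav} filters this group by weight, starting from the length $f$ part of the Adams $E_2$-term. We exclude each possible leading term.

There are no monomials with $f\ge12$. The only one with $f=8$ is $v_2b_1^3h_1h_{20}$, which is killed by \eqref{eq:d5}. For $f=4$ we have $d=37$, and the monomials are these.
$$\begin{array}{c|l}
\text{weight}&\\\hline
0&b_{20}h_{21}h_{30},\quad h_1h_2h_{21}h_{30}\\
1&v_2b_{20}h_2h_{21},\quad v_3b_{20}h_1h_2,\quad v_3b_{20}^2,\quad v_3b_1h_1h_{21}\\
2&v_2^2b_{20}h_{20}h_{30},\quad v_2^2h_1h_{20}h_2h_{30}\\
3&v_2^3b_1h_{20}h_{21},\quad v_2^3b_1h_1h_{30},\quad v_2^2v_3b_1h_1h_{20},\quad v_2^3b_{20}h_{20}h_2\\
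4&v_2^4b_1b_{20},\quad v_2^4b_1h_1h_2
\end{array}$$

\emph{Weights $2$ and $4$.} The second monomial is a $d_1$-boundary. The first supports the differential \eqref{eq:d5}, which is nonzero because its target has no other possible source.

\emph{Weight $3$.} Put $\zeta=v_2h_{21}-v_3h_1$. The $d_1$-homology is spanned by $v_2^2h_1b_1\omega$ and $v_2^2b_1h_{20}\zeta$. The first is killed by \eqref{eq:d5}. The term $v_2b_1$ in the coproduct of $t_3$ modulo $(3,v_1)$ \cite[\S4.3]{Rav} gives an algebraic Novikov differential $h_{20}h_{30}\mapsto\pm v_2b_1h_{20}$. Since $v_2\zeta$ is the leading term of the class $v_2^5\zeta_2\in\ext^1(BP_*/(3,v_1))$ of \cite{MRW}, the second is killed as well.

\emph{Weight $0$.} A leading term of weight $0$ would represent $z$, and hence $\iota\rho g$, in Adams filtration $4$. But $\rho g$ has Adams filtration at least $4$, because the $E_2$-term for $V$ vanishes below that filtration in stem $144$. This contradicts Lemma~\ref{lem:four}.

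\emph{Weight $1$.} The last two monomials support independent $d_1$'s, and $d_1(v_3b_{20}h_{21})$ identifies the first two up to sign. Suppose the leading term is $\pm v_2b_{20}h_2h_{21}$. Let $\delta_1:A\to\Sigma^5A$ be induced by $V\to\Sigma^5M\to\Sigma^5V$. In the ANSS it induces the $v_1$-Bockstein, which acts on leading terms by $v_2\mapsto h_1$ and $v_3\mapsto h_{21}$. So $\delta_1z$ is represented in Adams filtration $5$ by $\pm h_1b_{20}h_2h_{21}$.

This class is not a May boundary, since the only possible source is the permanent cycle $b_1b_2$. It is not an Adams boundary, since stem $140$ has nothing below filtration $4$. However $\delta_1\iota\rho g=0$, because $\rho g$ lifts to $W_2$. So $\delta_1z=-\delta_1\phi_9$ has filtration at least $9$, a contradiction.

Thus $z=0$. For $\iota x_5-\phi_5$ the only monomials to consider are $b_1b_{20}$ and $b_1h_1h_2$. They are excluded as in weight $4$.
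\end{proof}

\begin{lem}\label{lem:op}
Let $x\in\pi_{16n}V$ be good, and let $f:\Sigma^{16n}W_m\to V$ extend $\td x$, with $m\le5$. If $y\in\pi_*W_8$ is good, so is $f\rho y$.
\end{lem}

\begin{proof}
The map $\iota\td x=(m_V\wedge1)(1\wedge\iota x)$ has filtration at least $n$. Extend it to $\psi:\Sigma^{16n}A\to A$ by Proposition~\ref{prop:extend}. By Lemma~\ref{lem:nil}(3), $\iota f\rho=\psi\iota\rho$ on $W_8$. The class $\psi\iota\rho y$ has the required filtration and a nonzero Hurewicz image.
\end{proof}

\begin{prop}\label{prop:gt}
There is a good class $g_t\in\pi_{144t}W_8$ for every $t\ge0$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:tower} to $M$ and $w=v_1^2$. The product commutes with $v_1$ because $\pi_5M=\pi_6M=0$. The surjectivity hypothesis holds because $\pi_{17}M=\pi_{18}M=0$ and $\pi_{19}M=v_1^2\pi_{11}M$. We obtain compatible products on $W_8$ and $W_2$.

Let $g_0$ be the unit and $g_{t+1}=g\cdot g_t$. The reduction of $g_{t+1}$ to $V$ is $f\rho g_t$, where $f:\Sigma^{144}W_2\to V$ is multiplication by $\rho g$ followed by reduction. There are two maps $W_2\wedge M\to V$, one from the product on $W_2$ and one from $m_V$. They agree on $M\wedge M$, so they agree on $W_8\wedge M$ by Lemma~\ref{lem:nil}(3) with $X=DM$. Hence $f$ extends $\td{\rho g}$, and Lemma~\ref{lem:op} completes the induction.
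\end{proof}

For $k=1,5$ choose an extension $f_k:\Sigma^{16k}W_3\to V$ of $\td x_k$. Define good classes
$$x_{9t}=\rho g_t,\qquad x_{9t+k}=f_k\rho g_t,$$
and put $\beta_n=\nu\delta x_n$. These are the classes of Theorem~\ref{thmB}.

\begin{lem}\label{lem:rel}
We have $\alpha_1\beta_1\beta_{9t+5}=0$ in $\pi_*S^0$, and $\alpha_1\beta_{9t+5}\,\br\epsilon=0$ in $\pi_*M$.
\end{lem}

\begin{proof}
Put $\theta=\alpha_1\nu\delta f_5:\Sigma^{77}W_3\to S^0$. It suffices to show that $\beta_1\wedge\theta\rho$ and $\br\epsilon\wedge\theta\rho$ are null on $W_8$. The restriction of $\theta$ to $M$ is $r\beta_2^3\nu$ for some $r\in\FF_3$. Since $\pi_{33}S^0=\pi_{34}S^0=0$, the map $\beta_2\nu$ extends to $h:\Sigma^{25}W_2\to S^0$. Parts (1) and (2) of Lemma~\ref{lem:nil} apply to $\theta-r\beta_2^2h\rho$. For the other term, $\beta_1\beta_2^2h$ comes from $[\Sigma^{87}W_2,c]=0$, and $\beta_2\br\epsilon\in\pi_{64}(c\wedge M)=0$.
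\end{proof}

\section{Computation of $R(\alpha_i)$ at $p=3$}\label{sec:three}

Fix $i\ge1$ and renumber the cells by putting $\br P_a^b=\Sigma^{12i}P_{a-12i}^{b-12i}$. Then $u\alpha_i$ has dimension $16i-2$, and a root invariant carried by the $n$-cell lies in stem $16i-2-n$. Corollary~\ref{cor:upper} says that $u\alpha_i\ne0$ in $\br P_4$. In cohomology,
\begin{equation}\label{eq:P1}
\mathcal P^1e_{4k-1}=-(k+1)e_{4k+3},\qquad\mathcal P^1e_{4k}=-ke_{4k+4}.
\end{equation}

\begin{prop}\label{prop:kappa}
There is a map $\kappa:\Sigma^{-2}A\to\br P_3^{12}$ with $u\alpha_i=\pm\kappa\phi_i$ in $\pi_*\br P_3$. It is filtered, and it maps the three $V$-cells of $A$ to the three Moore cells by $\pm\delta$.
\end{prop}

\begin{proof}
Multiplication by $3$ on any $P_{4k-1}$ factors through a map $w:P_{4k+3}\to P_{4k-1}$, which is zero in homology. Since $[M,M]$ is detected in homology and $[\Sigma M,M]=0$, it compresses uniquely to maps $P_{4k+3}^{4l+4}\to P_{4k-1}^{4l}$. By Section~\ref{sec:BP} it is $-v_1$ on each Moore cell. So the cofiber $Q$ of $w:\br P_3\to\br P_{-1}$ is built from the $\Sigma^{4k-1}V$, $k\ge0$. It is a version of the spectrum $P''$ of \cite{Beh}.

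We claim that the $V$-cells with $k=3b,3b+1,3b+2$ form a copy of $\Sigma^{12b-1}A$. The group $[\Sigma^3V,V]$ is generated by $\alpha_1\wedge1$, and the two adjacent attaching maps are nonzero by \eqref{eq:P1}. The remaining ambiguity comes from $[\Sigma^7V,V]$. That group is generated by $\alpha_1\beta_1\nu\delta$, which maps to zero in $V\wedge C\alpha_1$. This proves the claim.

By Lemma~\ref{lem:excess}, the classes of filtration at least $i$ in $\pi_{16i-1}Q$ are now the multiples of $\phi_i$. The unit gives a map from the cofiber sequence of $3$ on $S^{12i-1}$ to that of $w$, and it takes $v_1^i\eta$ to such a multiple. Restricting the boundary $Q\to\Sigma\br P_3$ to the bottom copy of $A$ gives $\kappa$. Thus $u\alpha_i$ is a multiple of $\kappa\phi_i$, and it is nonzero by Corollary~\ref{cor:upper}.
\end{proof}

To see that the candidates are nonzero we use $\TMF$ at $3$, for which see \cite{Bau}. In positive filtration the descent $E_2$-term is $\FF_3[\Delta^{\pm1},\beta_1]\otimes E[\alpha_1]$, and $\Delta^3$ survives. For $4\nmid n$, the group $\pi_n\TMF$ is $\ZZ/3$ if $n\equiv3,10,13,27,30,37\pmod{72}$ and is zero otherwise. The generators in stems $27$ and $30$ are detected by $\alpha_1\Delta$ and $\beta_1^3$. Modulo $(3,v_1)$ we have $v_2^3=\pm\Delta^2$ and $\alpha_1\Delta^k\ne0$. Consequently
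\begin{equation}\label{eq:tmf}
\br\beta_{(n+3k)/1}\mapsto\pm\Delta^{2k}\br\beta_{n/1},\qquad\ext^{1,4n}(BP_*)\mapsto0\quad(n>1).
\end{equation}
The second statement holds because those classes are divisible by $v_1$ modulo $3$.

\begin{lem}\label{lem:two}
If $i=9t+2$, then $u\alpha_i\ne0$ in $\br P_7$.
\end{lem}

\begin{proof}
Otherwise $u\alpha_i$ lifts to $\br P_{-1}^4$. Let $a\in\pi_{144t+27}M$ be the projection of a lift to $\br P_3^4$. The group $[\Sigma^3M,M]$ has basis $\eta\nu v_1$, $v_1\eta\nu$. By \eqref{eq:P1}, the attaching map of $\br P_{-1}^4$ is $\pm\eta\nu v_1$. Hence $\eta\nu v_1a=0$.

Choose $z\in\pi_{27}M$ with $\nu z=\beta_2$. The group $\pi_{144t+27}(\TMF\wedge M)=\ZZ/3$ is detected in filtration $1$. So Proposition~\ref{prop:lift} and \eqref{eq:tmf} show that $a$ maps to $\pm\Delta^{6t}z$. But $\nu v_1z=\bra{\alpha_1,3,\beta_2}=\pm\beta_1^3$ (see \cite[\S12]{Beh}), and $\Delta^{6t}\beta_1^3$ is not divisible by $3$. This is a contradiction.
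\end{proof}

The odd cells of $\br P_3^{12}$ form a subcomplex, since $\pi_2S^0=\pi_6S^0=0$. By \eqref{eq:P1}, collapsing them gives a map $\sigma:\br P_3^{12}\to\Sigma^4Y$.

\begin{lem}\label{lem:nonzero}
If $i\equiv7,8\pmod9$, then $u\alpha_i\ne0$ in $\br P_8$. If $i\equiv4\pmod9$, then $u\alpha_i\ne0$ in $\br P_{12}$.
\end{lem}

\begin{proof}
Let $n=8$ or $12$ accordingly, and suppose that $u\alpha_i$ lifts to $a\in\pi_*\br P_3^{n-1}$. Put $m=3i-n/4$. As $3\nmid i$, Proposition~\ref{prop:lift} shows that in $\br P_3^n$ we have $e(a)=\pm\br\beta_{i/1}+r\,\alpha_{i/1}\cdot3^m$ for some $r$. The primitive $3^m$ is realized by $w^mu$, whose projection to the top cell is $\pm\alpha_m$. Since $\alpha_i\alpha_m=0$ \cite{Tod}, we may subtract $r\alpha_i\cdot w^mu$ and still lift to $\br P_3^{n-1}$.

Now apply $\sigma$. We obtain a homotopy class of $S^0$ if $n=8$, and of $C\alpha_1$ if $n=12$. After the next cell of $Y$ is attached, it is represented by $\pm\beta_{i/1}$ on the bottom cell. So it is represented in $\ext^2$ by $\pm\beta_{i/1}+\partial\gamma$, where $\partial$ is the boundary for that cell and $\gamma\in\ext^{1,16i-n}(BP_*)$.

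If $n=8$, then $\partial\gamma=\pm\alpha_1\gamma=0$. This contradicts Shimomura's theorem \cite{Shi} that $\beta_{i/1}$ is not a permanent cycle for $i\equiv4,7,8\pmod9$.

If $n=12$ and $i=9t+4$, then \eqref{eq:tmf} shows that the class maps to $\pm\beta_1\Delta^{6t+2}$ in the $E_2$-term for $\TMF\wedge C\alpha_1$. This element is nonzero, as it is not divisible by $\alpha_1$, and no differential can hit it. But $\pi_{144t+58}(\TMF\wedge C\alpha_1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Write $i=n+k$ with $n\equiv0,1,5\pmod9$ and $k\ge0$ minimal, so that $k\le3$. Since $x_n$ is good, Proposition~\ref{prop:kappa} gives
$$u\alpha_i=\pm\psi x_n,\qquad\psi=\kappa\phi^k\iota:\Sigma^{16k-2}V\to\br P_3^{12}.$$
The obstruction to compressing $\psi$ off the $m$-cell lies in $[\Sigma^{16k-2-m}V,S^0]\cong\pi_{16k+4-m}V$. Lemma~\ref{lem:piV} gives the following generators for the groups we need.
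$$\begin{array}{c|cccc}
&m=12&m=11&m=8&m=7\\\hline
k=1&0&0&0&\alpha_1\beta_1\nu\delta\\
k=2&0&0&\beta_1\xi&\\
k=3&\beta_1^4\nu\delta&0&\beta_2\xi&
\end{array}$$

\emph{Case $k=0$.} Here $\psi x_i=\pm\delta x_i$ lies on $\br P_3^4$, and Corollary~\ref{cor:upper} applies.

\emph{Case $k=1$.} In $\br P_7$, the class $u\alpha_i$ is a multiple of $\alpha_1\beta_1\beta_{i-1}$ on the bottom cell. For $i\equiv2$ it is nonzero by Lemma~\ref{lem:two}, which gives the root invariant. For $i\equiv6$ it is zero by Lemma~\ref{lem:rel}, and Corollary~\ref{cor:upper} applies.

\emph{Case $k=2$.} In $\br P_8$, the class $u\alpha_i$ is a multiple of $\beta_1\xi x_{i-2}$ on the bottom cell. For $i\equiv7$ it is nonzero by Lemma~\ref{lem:nonzero}. For $i\equiv3$, Corollary~\ref{cor:upper} leaves the cells of dimension $8$, $7$ and $4$ as the possible carriers, and identifies the answer on the last.

\emph{Case $k=3$.} The projection of $\psi$ to $S^{12}$ is $r\beta_1^4\nu\delta$. Up to sign $r$ is independent of $i$, because $\kappa$ is $\pm\delta$ on the top $V$-cell. For $i\equiv4$, Lemma~\ref{lem:nonzero} shows that $r\ne0$ and $\pm\beta_1^4\beta_{i-3}\in R(\alpha_i)$.

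Finally let $i\equiv8$. Since the entry for $m=11$ is zero, the projection of $\psi$ to $\br P_{11}^{12}$ is $\pm\alpha_1\br\epsilon\,\nu\delta$. By Lemma~\ref{lem:rel}, $\psi x_{i-3}$ lifts to $\br P_3^8$. By Lemma~\ref{lem:nonzero}, the projection $z$ of this lift to $S^8$ lies in $\pm R(\alpha_i)$.

To identify $z$, view $\sigma\psi$ by duality as a class in $\pi_{48}(V\wedge Y)$. Its image in $\pi_{44}(V\wedge C\alpha_1)$ has the form $\pm\td{\beta_1^4}+s\beta_2\xi$, where $\td{\beta_1^4}\in\pi_{44}C\alpha_1$ is a coextension of $\beta_1^4$. The boundary of this image in $\pi_{47}V$ vanishes. The relation $h_0\bra{h_0,h_0,h_1}=h_1b_0$ \cite{BP} says that $\pm\alpha_1\xi$ is the image of a class in $\pi_{21}M$ projecting to $\beta_1^2$. Lifting the vanishing boundary to $\pi_{47}M$ and applying $\nu$, we find
$$s\beta_1^2\beta_2\in\nu v_1\pi_{43}M.$$
The right side is zero, because $\bra{\alpha_1,3,\beta_3}=0$ \cite[\S12]{Beh} and $\alpha_1\alpha_{11}=0$. So $s=0$. Hence $z$, placed on the bottom cell of $C\alpha_1$, equals $\pm\td{\beta_1^4}\circ\beta_{i-3}$. That is, $z\in\pm\bra{\alpha_1,\beta_1^4,\beta_{i-3}}$.
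\end{proof}

\begin{rmk}
For $i\equiv2,4,7\pmod9$ the proof works with any good $x_n$, so it also applies to the classes used in \cite{Beh}. Two problems at the prime $3$ are not settled here. One is Behrens's conjecture that $R(\alpha_{9t+3})$ is detected by $\pm\beta_{(9t+3)/1}$ for $t\ge1$; by Theorem~\ref{thmB} it is equivalent to the vanishing of obstructions on just two cells. The other is the analog of Theorem~\ref{thmA} for elements of order greater than $3$, where the range of Lemma~\ref{lem:sparse} is not available.
\end{rmk}

\end{document}
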